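\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\BJ}{\mathcal{J}}

\begin{document}

\title{Revival and quantization of the non-Hermitian skin effect under electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Hatano-Nelson chain, an electric field $E_0+E_1\cos\omega t$ is known to suppress the non-Hermitian skin effect (NHSE) unless $E_0/\omega$ is an integer. In this work, we study what replaces this rule in one-dimensional lattices with any number of bands and any finite hopping range. A pure dc field suppresses the NHSE in all of them. For irrational $E_0/\omega$, the long-time drift velocity is exactly quantized, and the known suppression is the zero plateau. We prove that nonzero plateaus also occur. Once a generic staggered potential is added to the chain, however weak, the NHSE returns above a finite nonreciprocity for every non-integer $E_0/\omega$ and almost every $E_1$. All but a size-independent number of the Floquet eigenstates of the open chain are then exponentially localized at one edge. The suppression by dynamic localization in a pure ac field is generically lost as well.
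\end{abstract}
\maketitle

{\em Introduction.---} Lattices with gain, loss or nonreciprocal hopping can respond to their boundaries in ways that Hermitian lattices cannot. The best known example is the non-Hermitian skin effect (NHSE), in which most eigenstates of an open chain gather at an edge~\cite{HN,Yao,Kunst,Okuma,Zhang}. Its signature in the bulk is a steady drift of wave packets~\cite{Longhi}. Peng, Jie, Yu and Wang proposed to switch the NHSE with a field $E_0+E_1\cos\omega t$~\cite{Peng}. Solving the dynamics of the infinite Hatano-Nelson chain, they found that the drift survives only if $E_0/\omega$ is an integer and $\BJ_{E_0/\omega}(E_1/\omega)\neq0$, with $\BJ_\nu$ the Bessel function. Otherwise it is removed by Stark or dynamic localization~\cite{Dunlap}. Later studies considered mosaic tilts~\cite{Mosaic}, graded hopping~\cite{Graded}, non-Hermitian Bloch oscillations~\cite{He}, and the NHSE in field-driven quasiperiodic chains~\cite{Chakrabarty}.

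The solution of Ref.~\cite{Peng} relies on having a single band, for which the hopping terms at different times commute. In this work, we ask which of its conclusions hold in a general lattice, and what happens to the eigenstates of a driven open chain. We find that suppression by a dc field is universal, while the rules for ac and dc+ac fields are not. For incommensurate fields the general law is a quantization of the drift.

Quantized transport has been found before in adiabatic pumps assisted by a tilt~\cite{Ke} and in non-Hermitian chains with modulated couplings, in a limit of strong damping~\cite{Hockendorf,Fedorova}. A staircase of currents was also seen in a $\mathcal{PT}$-symmetric kicked rotor~\cite{Rotor}. Here the hoppings are static, and the quantization needs neither slow driving nor strong damping. The underlying integer is the acceleration of Avila's global theory~\cite{Avila,AJS}. That theory has been applied to non-Hermitian quasicrystals and quantum walks~\cite{LiuZhouChen,Cedzich} and, closest to our use of it, to the amplification rate of photonic time quasicrystals~\cite{ChenZhengZhu}. Our contribution is to identify the acceleration with the drift in an electric field, to prove that a sinusoidal field generically makes it nonzero, and to derive the skin modes from it.

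{\em Model and results.---} We consider a lattice with $b$ orbitals per cell and hopping range $R$,
\begin{equation}\label{ham}
\hat H(t)=\sum_n\sum_{|l|\le R}|n+l\rangle\langle n|\otimes h_l+E(t)(\hat n+X).
\end{equation}
The $h_l$ are arbitrary complex $b\times b$ matrices, $\hat n$ is the cell index, and the diagonal matrix $0\le X<1$ lists the orbital positions. The field is $E(t)=E_0+E_1\cos\omega t$. We set $\hbar=1$, $T=2\pi/\omega$ and $B=\sum_l\|h_l\|$.

Let $U$ be the evolution operator over one period, and define the convex function
\begin{equation}\label{Lambda}
\Lambda(\mu)=\lim_{N\to\infty}\frac1N\ln\big\|e^{\mu\hat n}U^Ne^{-\mu\hat n}\big\|.
\end{equation}
Start a particle in one cell, and let $\langle n\rangle_t$ be the mean position of the normalized state. For almost every initial orbital state~\cite{SM},
\begin{equation}\label{drift}
v\equiv\lim_{t\to\infty}\frac{\langle n\rangle_t}{t}=\frac{\Lambda'(0)}{T}.
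\end{equation}
If $\Lambda$ has a kink at $0$, the limit points of $\langle n\rangle_t/t$ lie between the two one-sided values. As in Ref.~\cite{Peng}, $v\neq0$ is the dynamical criterion for the NHSE.

Our main example is the chain of Ref.~\cite{Peng} with a real staggered potential $\Delta$,
\begin{align}\label{chain}
\hat H_\Delta(t)={}&\sum_n\big(J_L|n\rangle\langle n+1|+J_R|n+1\rangle\langle n|\big)\nonumber\\
&+\sum_n\big[E(t)n+(-1)^n\Delta\big]|n\rangle\langle n|.
\end{align}
Here $n$ labels sites, $J_R=Je^{g}$, $J_L=Je^{-g}$ and $J>0$. Its growth rate $\lambda(g)=\lim_N N^{-1}\ln\|U^N\|$ is convex and nonnegative, with $\lambda(0)=0$. Equation~(\ref{drift}) becomes $v=\lambda'(g)/T$. We define the threshold
\begin{equation}\label{gc}
g_c=\sup\{g\ge0:\lambda(g)=0\}.
\end{equation}
The drift vanishes for $0<g<g_c$ and is positive for $g>g_c$.

Above the threshold, the NHSE is also present in the eigenstates. Take the open chain $1\le n\le L$, any field parameters, and any $0<\kappa<g-g_c$. There are constants $C$ and $N_0$, independent of $L$, and a basis of normalized Floquet eigenstates of which all but $N_0$ obey~\cite{SM}
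\begin{equation}\label{skin}
|\psi_n|\le Ce^{-\kappa(L-n)}.
\end{equation}
We now take dc, ac and mixed fields in turn. Table~\ref{tab} collects the outcome for the chain.

\begin{table}[t]
\caption{\label{tab}Fate of the NHSE in the chain (\ref{chain}) with $g>0$. The meaning of ``generic'' is given in the text for each case.}
\begin{ruledtabular}
\begin{tabular}{lll}
Field & $\Delta=0$~\cite{Peng} & $\Delta\ne0$, generic\\
\hline
dc & absent & absent\\
ac, $\BJ_0(E_1/\omega)\neq0$ & present & present\\
ac, $\BJ_0(E_1/\omega)=0$ & absent & present\\
dc+ac, $E_0/\omega\in\mathbb{Q}\setminus\mathbb{Z}$ & absent & present\\
dc+ac, $E_0/\omega\notin\mathbb{Q}$ & absent & present if $g>g_c$,\\
 & & $v$ quantized
\end{tabular}
\end{ruledtabular}
\end{table}

{\em The pure dc field case.---} For $E_1=0$ and $E_0\neq0$, changing $\mu$ amounts to shifting time by an imaginary constant. This cannot change a growth rate, so $\Lambda$ is constant and $v=0$ in every lattice (\ref{ham})~\cite{SM}. In the open lattice, the number of independent eigenstates with mean position within $D$ cells of a given edge satisfies
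\begin{equation}\label{count}
N_{\rm edge}\le b\left(2D+5+4B/|E_0|\right)
\end{equation}
for all $L$. The size-dependent NHSE of Ref.~\cite{Peng}, with at most $O(1/|E_0|)$ skin modes in a weak field, thus extends to all lattices.

{\em The pure ac field case.---} We treat $E_0=0$ together with all rational ratios $E_0/\omega=p/q$. The evolution of the chain over $q$ periods is then translation invariant. It is described by a $2\times2$ matrix whose trace $\tau(\beta)$ is analytic in the complex Bloch factor $\beta$. There are only two possibilities~\cite{SM}:
\begin{equation}\label{dich}
g_c=\begin{cases}\infty,&\tau(\beta)\text{ is constant},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
For $\Delta=0$ and $q>1$ we have $\tau=2$. For $\Delta=0$ and $q=1$,
\begin{equation}\label{tau0}
\tau=2\cos\left[JT\BJ_p(E_1/\omega)(\beta+\beta^{-1})\right].
\end{equation}
This recovers the rule of Ref.~\cite{Peng} at rational ratios, and Eq.~(\ref{skin}) supplies the corresponding skin modes.

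A constant trace, however, requires infinitely many Laurent coefficients to vanish. For $E_0=0$ and {\em every} $E_1$, we prove that $\tau$ is not constant for almost every $(J,\Delta)$~\cite{SM}. Hence any $g>0$ produces the NHSE, even at the zeros of $\BJ_0$.

{\em The dc+ac field case.---} Let $E_0/\omega$ be irrational. Each period shifts the momentum by the incommensurate angle $\theta=E_0T$, and $\Lambda$ is the Lyapunov exponent of a quasiperiodic matrix product. Such an exponent is piecewise linear in $\mu$ with quantized slopes~\cite{Avila,AJS}. Unless $\mu=0$ is one of the isolated kinks, Eq.~(\ref{drift}) gives
\begin{equation}\label{quant}
v=\frac{m}{d}\,\frac{\omega}{2\pi},\qquad m\in\mathbb{Z},\quad d\in\{1,\dots,b-1\},
\end{equation}
for every lattice with $b\ge2$. A two-band lattice thus moves the particle by an integer number of cells per period.

Suppression follows in two situations~\cite{SM}. A single band has $v=0$ for any hopping range. With several bands, $v=0$ whenever $\omega\ge24(b-1)RB$, because the smallest nonzero value in Eq.~(\ref{quant}) is then too fast for the lattice.

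Our main result is that the suppression fails in general. Fix $J$, $\omega$, $E_0$ and $\Delta$ in the chain (\ref{chain}) such that neither $E_0/\omega$ nor $2\Delta/\omega$ is an integer. Then~\cite{SM}:

(i) If $E_0/\omega$ is irrational, $g_c<\infty$ for all $E_1$ outside a set of measure zero. Moreover, $v(g)$ is a nondecreasing and unbounded staircase, whose plateaus are integer multiples of $\omega/\pi$ sites per unit time.

(ii) If $E_0/\omega$ is rational, $g_c=0$ for all $E_1$ outside a discrete set.

(iii) Strong nonreciprocity is not required. Keep only the two ratios fixed, and choose any $J_R>J_L>0$. Then $g>g_c$ for some drives with arbitrarily small $\omega$, and hence with arbitrarily small $\Delta$.

In each case Eq.~(\ref{skin}) gives $L-O(1)$ skin modes for $g>g_c$. At irrational $E_0/\omega$, these modes persist under small changes of all parameters, including $E_0$. The NHSE therefore fills open regions of the $(E_0,E_1)$ plane, whereas at $\Delta=0$ it lives only on lines. The two pictures are compatible, since $g_c\to\infty$ as $\Delta\to0$ at fixed $J$ and fixed incommensurate drive.

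The mechanism is simplest for a strong ac field. The particle then hops only near the two instants per period at which $E(t)=0$. Each instant acts as a kick of strength $r=J_R\sqrt{2\pi/(E_1\omega)}$, which amplifies one of the momenta $k$, $k+\pi$ and damps the other. At $\Delta=0$, the dc field sweeps $k$ through the zone, and gain and loss cancel. The staggered potential mixes $k$ with $k+\pi$ between kicks, so that part of the wave is amplified every time. In this limit we prove, for a sequence of large $r$,
\begin{equation}\label{lower}
\lambda\ge r\Big(1-\frac{J_L}{J_R}\Big)\Big|\sin\frac{\pi E_0}{\omega}\Big|-2\ln\frac2\delta,
\end{equation}
where $2\delta$ is the smaller of $\cos^2(\pi\Delta/\omega)$ and $\sin^2(\pi\Delta/\omega)$. Analyticity in $E_1$, used through Kiselman's minimum principle~\cite{Kiselman}, then carries the revival from strong drives to almost all drives.

The same argument shows that this behavior is typical. Take any $b\ge2$ and $R\ge1$, $X=0$, and irrational $E_0/\omega$. For almost every $E_1$ and almost every $\{h_l\}$, the lattice with hoppings $e^{gl}h_l$ has an unbounded staircase $v(g)$~\cite{SM}.

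{\em Possible realization.---} The chain (\ref{chain}) differs from that of Ref.~\cite{Peng} only by a static detuning of alternate sites. It could therefore be built in the cold-atom and photonic settings suggested there, and strong synthetic ac fields are available in fiber loops~\cite{Fiber}. The signature to look for is a center-of-mass velocity that stays at a multiple of $\omega/\pi$ while $J_R/J_L$ is varied at fixed $J$.

{\em Summary and discussion.---} We have extended the electric-field control of the NHSE to arbitrary finite-range lattices in one dimension. A dc field always removes the drift, and an incommensurate dc+ac field quantizes it. A staggered potential is enough to restore the NHSE at non-integer $E_0/\omega$ and at the dynamic localization points of a pure ac field, both in the dynamics and in the open-chain eigenstates.

Several questions remain open. We have no closed form for $g_c$ at irrational ratios, and the exceptional parameter sets are not explicit. For driven chains with $g<g_c$, we prove that the drift vanishes but make no claim about the eigenstates. For integer $2\Delta/\omega\ne0$, and at the Bessel zeros with integer $E_0/\omega\neq0$, our criteria apply but we have not evaluated them.

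\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{\large Supplementary Material}

We first reduce the evolution to a matrix product and derive the drift law. We then treat the dc, ac and mixed fields. Finally, we prove the bound on the Floquet eigenstates of the open chain.

\section*{I. Reduction to a matrix product}

Write $\psi(\beta)=\sum_n\psi_n\beta^n$, $h(\beta)=\sum_lh_l\beta^l$ and $\eta(t)=E_0t+(E_1/\omega)\sin\omega t$, so that $\eta(T)=\theta$. The state $\tilde\psi=e^{i\eta\hat n}\psi$ obeys
\begin{equation}\label{ode}
i\partial_t\tilde\psi(\beta)=\big[h(\beta e^{i\eta(t)})+E(t)X\big]\tilde\psi(\beta).
\end{equation}
Let $M(\beta)$ be the propagator of this equation from $0$ to $T$. It is holomorphic in $\beta\neq0$, in $E_1$ and in the $h_l$. Undoing the gauge transformation gives
\begin{equation}\label{cocycle}
(U^N\psi)(e^{iN\theta}\beta)=M_N(\beta)\psi(\beta),\qquad M_N(\beta)=M(e^{i(N-1)\theta}\beta)\cdots M(e^{i\theta}\beta)M(\beta).
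\end{equation}
By Parseval's identity,
\begin{equation}\label{maxform}
\|e^{\mu\hat n}U^Ne^{-\mu\hat n}\|=\max_k\|M_N(e^{\mu+ik})\|.
\end{equation}
The limit $\Lambda(\mu)$ exists by submultiplicativity, which also gives $\|U^N\|\ge e^{N\Lambda(0)}$. It is convex by the three-circles theorem.

We use the following published results. In (a)--(d), $\theta/2\pi$ is irrational and $A(k)$ is an entire $2\pi$-periodic function with values in ${\rm SL}(b,\mathbb{C})$, $b\ge2$. We write $A_N(k)=A(k+(N-1)\theta)\cdots A(k)$ and
\begin{equation}\label{LE}
\mathcal L(\mu)=\lim_{N\to\infty}\frac1N\int_0^{2\pi}\frac{\ud k}{2\pi}\ln\|A_N(k-i\mu)\|.
\end{equation}
\begin{itemize}
\item[(a)] The limit is unchanged if the average over $k$ is replaced by the maximum~\cite{Furman}.
\item[(b)] $\mathcal L$ is convex and piecewise linear. Each slope is $m/d$ with integers $m$ and $1\le d\le b-1$ (Ref.~\cite{Avila} and Theorem 1.4 of Ref.~\cite{AJS}).
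\item[(c)] $\mathcal L(0)$ is continuous in $A$ under uniform convergence on a strip around the real axis (Theorem 1.5 of Ref.~\cite{AJS}).
\item[(d)] If $b=2$, $\mathcal L(\mu)>0$ and $\mu$ is not a kink, then $A(\cdot-i\mu)$ is uniformly hyperbolic. That is, there is a continuous invariant splitting $\mathbb{C}^2=V^s(k)\oplus V^u(k)$ whose two lines are contracted and expanded exponentially, uniformly in $k$. This property persists under small changes of $A$ and $\theta$, including changes to rational $\theta/2\pi$~\cite{Avila}.
\item[(e)] Let $u(p,w)$ be plurisubharmonic on $\mathbb{C}^j\times\mathbb{C}$ and independent of $\operatorname{Im}w$. Then $\inf_wu(p,w)$ is plurisubharmonic in $p$ or identically $-\infty$~\cite{Kiselman}. In the first case it is finite almost everywhere. For $j=1$ it equals $-\infty$ only on a polar set, which meets the real axis in a set of Lebesgue measure zero~\cite{Ransford}.
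\end{itemize}

\section*{II. The drift law and its quantization}

\subsection*{Drift law}

Let the initial state be $\psi_0=|0\rangle\otimes\chi$ with $\|\chi\|=1$. We claim that, for almost every $\chi$,
\begin{equation}\label{growth}
\|U^N\psi_0\|\ge e^{N\Lambda(0)-o(N)}.
\end{equation}
Consider the $b\times b$ blocks $G_n=\langle n|U^N|0\rangle$. Equation~(\ref{cocycle}) gives $M_N(\beta)=\sum_nG_n(e^{iN\theta}\beta)^n$, so $\sum_n\|G_n\|\ge e^{N\Lambda(0)}$. Equation~(\ref{maxform}) at $\mu=\pm1$ gives $\|G_n\|\le e^{c_1N-|n|}$ for some constant $c_1$. For a large constant $c_2$, the terms with $|n|>c_2N$ therefore sum to less than $e^{N\Lambda(0)}/2$. Hence some block has norm at least $e^{N\Lambda(0)}/(4c_2N+2)$. If $\chi_N$ is its leading right singular vector, then
\begin{equation}
\|U^N\psi_0\|\ge|\langle\chi_N|\chi\rangle|\,\frac{e^{N\Lambda(0)}}{4c_2N+2}.
\end{equation}
For $\chi$ uniform on the unit sphere, the event $|\langle\chi_N|\chi\rangle|<1/N$ has probability at most $(b-1)/N^2$. By the Borel-Cantelli lemma it almost surely occurs only finitely often, which proves Eq.~(\ref{growth}).

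Let $\rho_n$ be the normalized probability of cell $n$ at $t=NT$. Jensen's inequality, Eq.~(\ref{Lambda}) and Eq.~(\ref{growth}) give
\begin{equation}\label{jensen}
e^{2\mu\langle n\rangle_{NT}}\le\sum_ne^{2\mu n}\rho_n=\frac{\|e^{\mu\hat n}U^N\psi_0\|^2}{\|U^N\psi_0\|^2}\le e^{2N[\Lambda(\mu)-\Lambda(0)]+o(N)}.
\end{equation}
Taking $N\to\infty$ and then $\mu\to0^\pm$, we find that all limit points of $\langle n\rangle_{NT}/N$ lie in $[\Lambda'_-(0),\Lambda'_+(0)]$. Evolution over part of a period changes both norms in Eq.~(\ref{jensen}) by bounded factors, so intermediate times are covered too. This proves Eq.~(\ref{drift}).

\subsection*{Quantization}

Let $E_0/\omega$ be irrational. Liouville's formula gives $\det M=e^{bf(\beta)}$ with $f$ a Laurent polynomial. The averages of $f(e^{ij\theta}\beta)$ over $j$ converge to its constant term $f_0$, uniformly on circles. For $b=1$ this gives $\Lambda\equiv\re f_0$, so $v=0$. For $b\ge2$, apply (a) to $A(k)=e^{-f(e^{ik})}M(e^{ik})$. Then $\Lambda=\re f_0+\mathcal L$, and (b) proves Eq.~(\ref{quant}).

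Since $E(t)X$ is Hermitian, Eq.~(\ref{ode}) gives $\Lambda(\pm1/R)\le eBT$ and $\Lambda(0)\ge-BT$. By convexity, $|\Lambda'_\pm(0)|\le(e+1)RBT$. For $\omega\ge24(b-1)RB$ this is less than $1/(b-1)$, so both slopes vanish.

\subsection*{The staggered chain}

The chain (\ref{chain}) has the form (\ref{ham}) with two sites per cell, field $2E(t)$ and $X={\rm diag}(0,1/2)$. In this description $\Lambda(\mu)=\lambda(g+\mu/2)$. Thus $v=\lambda'(g)/T$ in sites per unit time, and for irrational $E_0/\omega$ the slopes of $\lambda$ are even integers.

For calculations we use a second lattice, with $X=0$ and
\begin{equation}\label{twocopy}
h(\beta)=\Delta\sigma_z+J(\beta+\beta^{-1})\sigma_x.
\end{equation}
Its states with $\sigma_z=(-1)^n$ form the chain (\ref{chain}) at $g=0$. The remaining states form a decoupled copy shifted by one site, and this shift changes $U$ only by a phase. So $\lambda$ is exactly the function $\Lambda$ of the lattice (\ref{twocopy}). For the chain, $M$ will always refer to this lattice, evaluated on $|\beta|=e^g$.

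We have $\det M=1$, so $\lambda\ge0$. On $|\beta|=1$ the matrix $M$ is unitary, so $\lambda(0)=0$. Passing to the interaction picture with respect to the hopping gives
\begin{equation}\label{inter}
M=e^{-iW(T)\sigma_x}\,\mathcal T\exp\Big[-i\Delta\int_0^Te^{iW(t)\sigma_x}\sigma_ze^{-iW(t)\sigma_x}\ud t\Big],
\end{equation}
where $\mathcal T$ is time ordering and, for real $E_1$,
\begin{equation}
W(t)=J\big[\beta Z(t)+\beta^{-1}Z^*(t)\big],\qquad Z(t)=\int_0^te^{i\eta(t')}\ud t'.
\end{equation}

\section*{III. The three types of field}

\subsection*{DC field}

Let $Y(z)$ be the entire solution of $iE_0Y'(z)=[h(e^{iz})+E_0X]Y(z)$ with $Y(0)=1$. Then $M_N(e^{iz})=Y(z+N\theta)Y(z)^{-1}$ for all complex $z$. With $\Phi(k)=Y(k-i\mu)Y(k)^{-1}$, this gives
\begin{equation}
M_N(e^{\mu+ik})=\Phi(k+N\theta)\,M_N(e^{ik})\,\Phi(k)^{-1}.
\end{equation}
Since $Y(z+2\pi)=Y(z)Y(2\pi)$, the matrices $\Phi^{\pm1}$ are periodic and hence bounded. Therefore $\Lambda(\mu)=\Lambda(0)$.

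To prove Eq.~(\ref{count}), take $E_0>0$ and the right edge. The other cases are symmetric. On the open lattice, $\|\hat H-E_0\hat n\|\le B'\equiv B+E_0$. A normalized eigenstate has eigenvalue $\mathcal E=\langle\hat H\rangle$, so $\langle n\rangle\ge L-D$ implies $\re\mathcal E\ge E_0(L-D)-B'$.

Suppose there are $m$ independent eigenstates of this kind, and let $\Pi$ be the orthogonal projector onto their span. The span is invariant, so $\tr\Pi\hat H$ is the sum of their eigenvalues. Also, $\tr\Pi\hat n$ is at most the sum of the $m$ largest eigenvalues of $\hat n$, which is at most $m[L-(m/b-1)/2]$. Hence
\begin{equation}
E_0(L-D)-B'\le\frac1m\re\tr\Pi\hat H\le E_0\Big[L-\frac{m/b-1}{2}\Big]+B'.
\end{equation}
Solving for $m$ gives Eq.~(\ref{count}).

\subsection*{AC field and rational ratios}

Let $E_0/\omega=p/q$ in lowest terms. By Eq.~(\ref{cocycle}), $U^q$ is multiplication by $M_q(\beta)$, and we put $\tau=\tr M_q$. With ${\rm spr}$ denoting the spectral radius,
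\begin{equation}\label{rational}
\lambda(g)=\frac1q\max_k\ln{\rm spr}\,M_q(e^{g+ik}).
\end{equation}
Since $\det M_q=1$, we have $\lambda(g)=0$ exactly when $\tau\in[-2,2]$ on the circle $|\beta|=e^g$. This holds at $g=0$, so a constant $\tau$ gives $g_c=\infty$. Conversely, if $g_c>0$, the holomorphic function $\tau$ is real on an annulus and must be constant. This proves Eq.~(\ref{dich}).

At $\Delta=0$ we have $M_q=e^{-iW(qT)\sigma_x}$. Here $Z(qT)=0$ for $q>1$, and $Z(T)=(-1)^pT\BJ_p(E_1/\omega)$ for $q=1$. This gives the traces quoted in the main text.

Now let $E_0=0$ and $x=E_1/\omega$, where we may take $x\ge0$. The coefficient of $\beta^2$ in $\tau$ is an entire function of $(J,\Delta)$. It suffices to show that it is not identically zero, since its real zeros then have measure zero. If $\BJ_0(x)\neq0$, this follows from Eq.~(\ref{tau0}). If $\BJ_0(x)=0$, then $W(T)=0$, and Eq.~(\ref{inter}) gives
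\begin{equation}
\tau=2-\Delta^2\int_0^T\!\!\int_0^T\cos\big[2W(t)-2W(t')\big]\ud t\,\ud t'+O(\Delta^3).
\end{equation}
Insert $Z(t)={\rm const}+\sum_{l\neq0}\BJ_l(x)e^{il\omega t}/(il\omega)$. The coefficient of $J^2\Delta^2\beta^2$ is then
\begin{equation}
2\int_0^T\!\!\int_0^T[Z(t)-Z(t')]^2\ud t\,\ud t'=\frac{8T^2}{\omega^2}S,\qquad S=\sum_{l\ge1}\frac{(-1)^l\BJ_l^2(x)}{l^2}.
\end{equation}
We show that $S<0$. Start from the sum rule $\sum_{l\in\mathbb{Z}}\BJ_l^2/(l+\nu)=\pi\BJ_\nu\BJ_{-\nu}/\sin\pi\nu$~\cite{Newberger}. Expand it to first order in $\nu$, using $\BJ_0=0$ and $\partial_\nu\BJ_\nu|_{\nu=0}=\pi\mathcal Y_0/2$, with $\mathcal Y_0$ the Bessel function of the second kind. The result is $\sum_{l\ge1}\BJ_l^2/l^2=\pi^2\mathcal Y_0^2/8$.

At a zero of $\BJ_0$, the Wronskian relation reads $\BJ_1\mathcal Y_0=2/(\pi x)$. We also have $\BJ_0^2+\mathcal Y_0^2\le2/(\pi x)$ (Sec.~13.74 of Ref.~\cite{Watson}). Together these give $\mathcal Y_0^2\le\BJ_1^2$, and so
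\begin{equation}
S\le\sum_{l\ge1}\frac{\BJ_l^2}{l^2}-2\BJ_1^2\le\Big(\frac{\pi^2}{8}-2\Big)\BJ_1^2<0.
\end{equation}

\subsection*{DC+AC field: the strong-drive limit}

Fix $\omega$, $E_0$ and $\Delta$ with $E_0/\omega\notin\mathbb{Z}$ and $2\Delta/\omega\notin\mathbb{Z}$. Let $E_1\to\infty$ along $E_1/\omega\in\pi/4+2\pi\mathbb{Z}$, with
\begin{equation}\label{scaling}
J_R=r\sqrt{E_1\omega/2\pi},\qquad J_L/J_R\to\xi\in[0,1)
\end{equation}
and $r$ fixed. By van der Corput's lemma, $\sqrt{E_1}\,Z(t)$ is bounded uniformly in $E_1$ and $t\in[0,T]$. For $t\neq T/4,\,3T/4$, the stationary phase formula gives~\cite{Stein}
\begin{equation}
\sqrt{E_1\omega/2\pi}\;Z(t)\to e^{i\theta/4}\,\Theta(t-T/4)+e^{3i\theta/4}\,\Theta(t-3T/4),
\end{equation}
where $\Theta$ is the step function. The time-ordered exponential in Eq.~(\ref{inter}) depends continuously on its generator in the $L^1$ norm. By dominated convergence, uniformly for $k$ in any strip of bounded width,
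\begin{equation}
M(e^{g+ik})\to A(k)=Q^{1/2}K_2QK_1Q^{1/2}.
\end{equation}
Here $Q^{1/2}=e^{-i\Delta T\sigma_z/4}$, and the kicks are $K_j=e^{-i(x_j+iy_j)\sigma_x}$, with
\begin{equation}
x_j=r(1+\xi)\cos\phi_j,\qquad y_j=r(1-\xi)\sin\phi_j,\qquad\phi_j=k+(2j-1)\theta/4.
\end{equation}
It follows that $\lambda(g)\to\lambda_\infty(r)$, where $\lambda_\infty$ is the growth rate of $\max_k\|A_N(k)\|$ for
\begin{equation}
A_N=Q^{1/2}K_{2N}QK_{2N-1}\cdots QK_1Q^{1/2}.
\end{equation}
For irrational ratios this uses (a) and (c), and for rational ones it uses Eq.~(\ref{rational}). Since $Q$ is unitary and $\|K_j\|=e^{|y_j|}$, we have $\lambda_\infty\le2r$.

We now prove Eq.~(\ref{lower}) in the form
\begin{equation}\label{seed}
\lambda_\infty(r)\ge r(1-\xi)|\sin(\theta/2)|-2\ln(2/\delta)\quad\text{for all large $r$ with } r(1+\xi)\in\pi/4+\pi\mathbb{Z}.
\end{equation}
The method is an invariant-cone argument on a circle chosen to avoid zeros, in the spirit of Ref.~\cite{Sorets}. In the eigenbasis of $\sigma_x$,
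\begin{equation}
K_j=\begin{pmatrix}e^{y_j-ix_j}&0\\0&e^{-y_j+ix_j}\end{pmatrix},\qquad Q=\begin{pmatrix}c&-is\\-is&c\end{pmatrix},\qquad c=\cos\frac{\pi\Delta}{\omega},\quad s=\sin\frac{\pi\Delta}{\omega},
\end{equation}
and $2\delta=\min(c^2,s^2)>0$.

{\em Step 1: all entries of $QK_jQ$ have modulus in $[\delta e^{|y_j|},e^{|y_j|}]$.} The upper bound is the operator norm. Dropping the index $j$, each entry equals $a_1e^{y-ix}+a_2e^{-y+ix}$ up to a phase, with $a_{1,2}$ real and $2\delta\le|a_{1,2}|\le1$. If $e^{2|y|}\ge1/\delta$, its modulus is at least $2\delta e^{|y|}-e^{-|y|}\ge\delta e^{|y|}$.

Otherwise $\sin\phi=O(1/r)$, so $|x|=r(1+\xi)-O(1/r)$. Our choice of $r$ then gives $|\cos2x|\le1/2$ for large $r$. The squared modulus is
\begin{equation}
a_1^2e^{2y}+a_2^2e^{-2y}+2a_1a_2\cos2x\ge\tfrac12\big(a_1^2e^{2y}+a_2^2e^{-2y}\big)\ge\delta^2e^{2|y|}.
\end{equation}

{\em Step 2: weak kicks are isolated.} Since $\phi_{j+1}-\phi_j=\theta/2$, we have $|\sin\phi_j|+|\sin\phi_{j+1}|\ge|\sin(\theta/2)|>0$. Thus
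\begin{equation}\label{pair}
|y_j|+|y_{j+1}|\ge r(1-\xi)|\sin(\theta/2)|.
\end{equation}
Call a kick strong if $e^{2|y_j|}\ge8/\delta^2$, and weak otherwise. For large $r$, Eq.~(\ref{pair}) excludes two consecutive weak kicks. The matrix between successive strong kicks is therefore $P=Q$ or $P=QK_jQ$. Its entries have modulus in $[\delta a,a]$, with $a=1$ or $a=e^{|y_j|}$, respectively.

{\em Step 3: an invariant cone.} Call a vector polarized if one component is at most $\delta/2$ times the other in modulus. Take a polarized vector whose larger component has modulus $1$. After $P$, both components have modulus in $[\delta a/2,2a]$. After the next strong kick, with exponent $y$, the ratio of the damped to the amplified component is at most $(4/\delta)e^{-2|y|}\le\delta/2$. The vector is again polarized, and its larger component is at least $(\delta/2)ae^{|y|}$.

Start from the basis vector amplified by the first strong kick, and iterate Step 3 at most $2N$ times. The factors before the first strong kick and after the last one have bounded inverses. For every $k$ we obtain
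\begin{equation}
\ln\|A_N(k)\|\ge\sum_{j=1}^{2N}|y_j|-2N\ln(2/\delta)-O(1).
\end{equation}
Together with Eq.~(\ref{pair}), this proves Eq.~(\ref{seed}).

\subsection*{DC+AC field: proof of (i)--(iii)}

{\em A large slope at one drive strength.} Fix $J$ and a positive integer $m$. Equation~(\ref{scaling}) then holds with $\xi=0$ and
\begin{equation}
g=g_r\equiv\ln r+\tfrac12\ln\frac{E_1\omega}{2\pi J^2}.
\end{equation}
By Eq.~(\ref{seed}), we can choose $r>1$ with $\lambda_\infty(r)-\lambda_\infty(1)>m\ln r$. For some large $E_1=E_1^{(m)}$ we then have $\lambda(g_r)-\lambda(g_1)>m(g_r-g_1)$. By convexity, $\lambda(g)-mg$ increases for $g\ge g_r$. For $g\le g_r$ it is at least $-mg_r$, since $\lambda\ge0$. Hence
\begin{equation}\label{Fm}
F_m(E_1)\equiv\inf_{g\in\mathbb{R}}\big[\lambda(g;E_1)-mg\big]>-\infty\quad\text{at }E_1=E_1^{(m)}.
\end{equation}

{\em Proof of (i).} The angle $\theta$ does not depend on $E_1$. For complex $E_1$ and $w$, consider
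\begin{equation}
u_N(E_1,w)=\frac1N\int_0^{2\pi}\frac{\ud k}{2\pi}\ln\|M_N(e^{w+ik})\|.
\end{equation}
These functions are nonnegative, plurisubharmonic and independent of $\operatorname{Im}w$. They decrease along $N=2^j$ by submultiplicativity, so their limit $u$ has the same three properties. By (a), $u=\lambda(\re w;E_1)$.

Apply (e) to $u-m\re w$. By Eq.~(\ref{Fm}), the infimum $F_m$ is not identically $-\infty$, so it is finite for almost every real $E_1$. Outside the union of these null sets over $m$, we have
\begin{equation}
\lambda(g)\ge mg+F_m(E_1)\quad\text{for all $g$ and all $m$},
\end{equation}
with every $F_m(E_1)$ finite. Thus $g_c<\infty$, and the slopes of $\lambda$ are unbounded. They are nondecreasing even integers by Sec.~II, which proves (i).

{\em Proof of (ii).} At $E_1=E_1^{(1)}$, the function $\lambda$ is not identically zero, so $\tau$ is not constant. Some Laurent coefficient of nonzero order is therefore a nonzero entire function of $E_1$. Its zeros are discrete, and away from them Eq.~(\ref{dich}) gives $g_c=0$.

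{\em Proof of (iii).} Fix $g>0$ and use Eq.~(\ref{scaling}) with $\xi=e^{-2g}$. Choose $r$ so that the right side of Eq.~(\ref{seed}) is positive. Then $\lambda(g)>0$ for all large $E_1$ in the sequence. Multiplying all energies, including $\omega$, by a common factor leaves $U$ unchanged, so we may bring $J_R$ to its prescribed value. Since $\omega/J_R\to0$ along the sequence, the rescaled $\omega$ and $\Delta$ are arbitrarily small.

{\em General lattices.} Fix $J$, $\Delta$ and an $E_1$ for which (i) holds. Repeat the proof of (i) with the entries of the $h_l$ as the complex parameters. The function $\inf_\mu[\Lambda(\mu)-m\mu]$ is finite for the lattice (\ref{twocopy}) with $b-2$ uncoupled orbitals added. By (e), it is finite for almost every $\{h_l\}$ and all $m$. Replacing $h_l$ by $e^{gl}h_l$ shifts $\mu$ by $g$, so the staircase is unbounded.

{\em The limit $\Delta\to0$.} Let $E_0/\omega$ be irrational and fix $g$. At $\Delta=0$ the chain has one band, so $\lambda\equiv0$. By (c), $\lambda(g+1)<2$ for small $\Delta$. The slope of $\lambda$ beyond $g_c$ is at least $2$, so $g_c>g$. Hence $g_c\to\infty$.

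\section*{IV. Floquet eigenstates of the open chain}

Let $U_\mu$ and $U_{\mu,L}$ be the Floquet operators of the infinite and open chains with nonreciprocity $\mu$. The operator $U_{0,L}$ is unitary and has an orthonormal eigenbasis $\{\varphi^\alpha\}$. By the imaginary gauge transformation~\cite{HN}, the vectors $e^{\mu\hat n}\varphi^\alpha$ form an eigenbasis of $U_{\mu,L}$ with the same eigenvalues $z_\alpha$, where $|z_\alpha|=1$. We prove Eq.~(\ref{skin}) for $\psi^\alpha\propto e^{g\hat n}\varphi^\alpha$.

{\em Step 1: for each $|z|=1$ there is a $\mu\in(g_c,g-\kappa)$ such that $U_\mu-z$ is invertible.} It suffices to show this for the lattice (\ref{twocopy}), of which the chain is a direct summand.

For irrational $E_0/\omega$, take any $\mu$ in the interval that is not a kink. By (d), the Hilbert space splits into two closed invariant subspaces, consisting of the functions with values in $V^s(k)$ and in $V^u(k)$. The evolution has spectral radius below $1$ on the first, and its inverse has spectral radius below $1$ on the second. The spectrum therefore avoids the unit circle.

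For $E_0/\omega=p/q$, the trace $\tau$ is not constant, since $g_c<\infty$. The roots of $\tau(\beta)=z^q+z^{-q}$ are then discrete, and we choose $\mu$ so that none has $|\beta|=e^\mu$. Then $M_q-z^q$ is invertible on this circle. Hence $U_\mu^q-z^q$ is invertible, and so is its factor $U_\mu-z$.

By compactness, finitely many arcs cover the unit circle, each with its own $\mu$ and a bound $\|(U_\mu-z)^{-1}\|\le C_1$ on the arc. It is enough to treat the eigenvalues in one arc.

{\em Step 2: the open and infinite evolutions differ only near the edges.} Let $\Pi_-$ and $\Pi_+$ project onto the first and last $\ell$ sites, with $L>2\ell$. Expand $U_\mu$ and $U_{\mu,L}$ in Dyson series in the hopping. The on-site terms are real, so the terms of order $j$ have norm at most $\gamma^j/j!$, with $\gamma=2JT\cosh\mu$. The terms with $j\le\ell$ agree on vectors supported in $[\ell+1,L-\ell]$. For every $f$ supported in $[1,L]$, it follows that
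\begin{equation}\label{local}
\|(U_\mu-U_{\mu,L})f\|\le\epsilon_\ell\|f\|+2e^\gamma\big(\|\Pi_-f\|+\|\Pi_+f\|\big),\qquad\epsilon_\ell=2\sum_{j>\ell}\frac{\gamma^j}{j!}.
\end{equation}
Fix $\ell$, independently of $L$, so that $C_1\epsilon_\ell\le1/2$. Chains with $L\le2\ell$ are covered by taking $N_0\ge2\ell$.

{\em Step 3: counting.} For $f=e^{\mu\hat n}\varphi^\alpha$ we have $f=(U_\mu-z_\alpha)^{-1}(U_\mu-U_{\mu,L})f$. With $C_2=8C_1e^\gamma$, Eq.~(\ref{local}) gives
\begin{equation}
\|f\|\le C_2\|\Pi_-f\|\qquad\text{or}\qquad\|f\|\le C_2\|\Pi_+f\|.
\end{equation}
In the first case, $\mu>0$ gives $1\le\|f\|\le C_2e^{\mu\ell}\|\Pi_-\varphi^\alpha\|$. Since $\sum_\alpha\|\Pi_-\varphi^\alpha\|^2=\ell$, at most $\ell C_2^2e^{2\mu\ell}$ states are of this kind, whatever the value of $L$.

In the second case, the eigenstate $\psi=e^{(g-\mu)\hat n}f$ satisfies
\begin{equation}
|\psi_n|\le C_2e^{(g-\mu)n}\|\Pi_+f\|\le C_2e^{(g-\mu)(n-L+\ell)}\|\psi\|\le C_2e^{g\ell}e^{-\kappa(L-n)}\|\psi\|.
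\end{equation}
This proves Eq.~(\ref{skin}).

For irrational $E_0/\omega$, the proof used only uniform hyperbolicity at one value of $\mu$. By (d), this persists for all nearby $(E_0,E_1,\omega,J,\Delta)$. Equation~(\ref{skin}) therefore holds on an open set of parameters, as stated in the main text.

\end{document}
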